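\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\dt{\partial_t}
\def\ph{\varphi}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\iO{\int_\Omega}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\X{\mathcal{X}}
\def\Q{\mathcal{Q}}
\def\E{\mathcal{E}}
\def\bb{\mathbf{b}}
\def\ff{\mathbf{f}}
\def\bg{\mathbf{g}}
\def\FF{\mathbf{F}}

\begin{document}
\title{Global strong well-posedness of a non-local phase field tumor model with degenerate mobility and chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frigeri, Lam and Signori constructed strong solutions to a non-local tumor model with degenerate mobility and singular potential. They excluded chemotaxis, and in three dimensions their full result needs constant diffusion coefficients. With chemotaxis the model is a fully coupled cross-diffusion system. We prove global existence of strong solutions, their uniqueness among weak solutions and strict separation from the pure phases, in every dimension $d\ge2$ and for data of any size, in two regimes. The first is defined by a monotonicity condition. It contains the logarithmic potential with mobility $1-\ph^2$ and any constant nutrient mobility, for every chemotactic sensitivity below the threshold at which parabolicity is lost. The second allows general coefficients, provided that chemotaxis is weak or the nutrient diffuses fast. In particular, the three-dimensional restrictions are not needed in the absence of chemotaxis.
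\vskip3mm
\noindent{\bf Key words:} Tumor growth, non-local Cahn--Hilliard equation, degenerate mobility, chemotaxis, cross-diffusion, Riemann invariants, strong solutions.
\vskip3mm
\noindent{\bf AMS Subject Classification:} 35K51, 35K59, 35B65, 35Q92, 92C50.
\end{abstract}

\section{Introduction}
Phase field models describe a tumor and its host tissue by one continuous variable, so that the interface between them need not be tracked. Their use in simulation and identification rests on a well-posedness theory, which becomes delicate once the cells respond to the gradient of a nutrient. We study this question for the following non-local version \cite{FLR,FLS} of the model of Hawkins-Daarud, van der Zee and Oden \cite{HZO}:
\begin{subequations}\label{model}
\begin{align}
\dt\ph&=\div(m(\ph)\nabla\mu)+P(\ph)(\s+\chi(1-\ph)-\mu),\\
\mu&=AF'(\ph)-BJ\star\ph-\chi\s,\\
\dt\s&=\div(n(\ph)\nabla(\s-\chi\ph))-P(\ph)(\s+\chi(1-\ph)-\mu),
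\end{align}
\end{subequations}
with no-flux conditions on the boundary of a bounded domain $\Omega\subset\R^d$. Here $\ph\in[-1,1]$ is the phase field, $\mu$ the chemical potential and $\s$ the nutrient. The constants $A,B$ are positive, $P$ is a proliferation function, $(J\star\ph)(x)=\iO J(x-y)\ph(y)\,dy$, and $\chi\ge0$ is the chemotactic sensitivity. The mobility $m$ vanishes at $\pm1$, where the potential $F$ is singular. The standard choice is
\begin{equation}\label{proto}
m(s)=1-s^2,\quad F(s)=(1+s)\log(1+s)+(1-s)\log(1-s),\quad n\equiv n_0>0.
\end{equation}
After eliminating $\mu$, the pair $u=(\ph,\s)$ solves a second order system with diffusion matrix
\begin{equation}\label{matrix}
\D=\begin{pmatrix}a&-\chi m\\-\chi n&n\end{pmatrix},\qquad a:=AmF''.
\end{equation}
As $\det\D=mn(AF''-\chi^2)$, parabolicity requires $\chi^2<AF''$. For \eqref{proto} this means $\chi^2<2A$.

Frigeri, Lam and Rocca \cite{FLR} found weak solutions under such a parabolicity condition, and proved uniqueness for $\chi=0$ and $n=1$. Frigeri, Lam and Signori \cite{FLS} set $\chi=0$ and obtained strong solutions. Their strongest regularity result \cite[Thm.~3.2]{FLS} allows general coefficients for $d=2$, but requires $n=1$ and constant $a$ for $d=3$. Three-dimensional regularity for the single non-local Cahn--Hilliard equation with degenerate mobility is due to Frigeri, Gal and Grasselli \cite{FGG}. For constant mobilities and a regular potential, Fornoni \cite{Fo2} constructed local strong solutions with chemotaxis and continued them globally when $\chi=0$; he also anticipated an extension to degenerate mobilities. Chemotaxis can be included after a viscous regularisation \cite{Fo1}. We know of no global strong solvability result for \eqref{model} with $\chi>0$ and large data. The matrix $\D$ is then full, neither unknown obeys a maximum principle, and the general theory gives only partial regularity \cite{GS,BRZ}.

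Our main results (Theorems \ref{thm:strong}--\ref{thm:cts} and Corollary \ref{cor:cases}) give global strong well-posedness in every dimension $d\ge2$, with no smallness of the data, in the following cases:
\begin{itemize}
\item for \eqref{proto}, and for a class of coefficients containing it, in the \emph{whole parabolic range} of $\chi$;
\item for \emph{general} $m,n,F$, if $\chi$ is small, in particular if $\chi=0$;
\item for \emph{general} $m,n,F$ and \emph{any} $\chi$ in the parabolic range, if $n$ is multiplied by a large enough constant.
\end{itemize}
We do not settle the remaining case, in which the coefficients are general and neither $\chi$ is small nor $n$ is large.

The first case rests on the Riemann invariants $r_\pm$ of $\D$. For instance, if $n_0=2A=1$ in \eqref{proto}, then $r_\pm=\s\pm\arcsin\ph$. Convex level sets of such functions give invariant regions \cite{CCS,Ku}, and a single smooth convex function of this kind gives everywhere regularity \cite{Wi}. Here both invariants change convexity at $\ph=0$. Our main observation is that the \emph{larger} of the two is always convex, and that this suffices: in a sum $\Theta(r_+)+\Theta(r_-)$ with $\Theta''\gg\Theta'$, the term of the wrong sign is absorbed by the dissipation. These sums, which are in the spirit of Lax's entropies \cite{Lax}, are enough to run Moser's and De Giorgi's arguments. The other two cases follow from a perturbation argument on two time scales; for nearly triangular systems compare \cite{Le}. Very recently Bai, Guo and Zhou \cite{BGZ} proved global regularity for the two-species Shigesada--Kawasaki--Teramoto system, also by means of characteristic curves and an analysis at each terminal point. That system has the form $\dt u=\Delta\Phi(u)$ plus reactions, which \eqref{model} does not have when $\chi>0$.

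Section \ref{sec:setting} fixes the assumptions and collects the linear theory. Section \ref{sec:strong} contains the main results and their proofs. In Section \ref{sec:appl} we apply them to the inverse problem of \cite{FLS}.

\section{Mathematical setting and previous results}\label{sec:setting}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^2$ boundary $\Gamma$, and let $Q_T=\Omega\times(0,T)$. We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=H^2(\Omega)$, also for vector-valued functions. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and $(v)_{\Q}$ is the mean of $v$ over a set $\Q$. We assume throughout:
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$]
\item\label{A1} $m,n\in C^1([-1,1])$, $n>0$, $m>0$ in $(-1,1)$ and $m(\pm1)=0$. Moreover $F\in C^2(-1,1)$, and $a=AmF''$ extends to a function in $C^1([-1,1])$.
\item\label{A2} $a-\chi^2m>0$ on $[-1,1]$.
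\item\label{A3} $J\in W^{1,1}_{\rm loc}(\R^d)$.
\item\label{A4} $P$ and $PF'$ are Lipschitz on $[-1,1]$, and $|P|+|PF'|\le Cm$.
\end{enumerate}

\begin{rem}
For $\chi=0$ these conditions follow from (A1)--(A4) and (C1)--(C4) of \cite{FLS}. Indeed, there $P\le Cm^2$, and the monotonicity of $F''$ near $\pm1$ makes $mF'$ bounded. For \eqref{proto} one may take $P(s)=P_0(1-s^2)^2$.
\end{rem}

We omit the argument $\ph$ of the coefficients and set
\begin{gather*}
\bb=B\nabla J\star\ph,\qquad j_1=a\nabla\ph-\chi m\nabla\s-m\bb,\qquad j_2=n(\nabla\s-\chi\nabla\ph),\\
S=P\,\big((1+\chi)\s+\chi(1-\ph)+BJ\star\ph\big)-APF'.
\end{gather*}
With $\ff[u]=(-m\bb,0)$ and $\bg[u]=(S,-S)$, problem $(\mathrm P)$ reads
\begin{equation}\label{P}
\dt u=\div(\D(\ph)\nabla u+\ff[u])+\bg[u],\qquad j_1\cdot\mathbf n=j_2\cdot\mathbf n=0\ \text{on }\Gamma,\qquad u(0)=u_0,
\end{equation}
where $u_0=(\ph_0,\s_0)$. All relations in divergence form are meant in the no-flux sense: test functions need not vanish on $\Gamma$. As in \cite{FLR,FLS}, a \emph{weak solution} is a pair $u\in L^2(0,T;V)\cap H^1(0,T;V^*)$ with $|\ph|\le1$ that satisfies \eqref{P} in this sense. For such a pair,
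\begin{equation}\label{lower}
|\bb|\le C,\qquad |S|\le Cm(\ph)(1+|\s|).
\end{equation}

\begin{lem}\label{lem:psi}
There is a polynomial $\psi$ such that $\psi''(s)>0$ and $\xi\cdot\operatorname{diag}(\psi''(s),1)\D(s)\xi\ge c|\xi|^2$ for all $s\in[-1,1]$ and $\xi\in\R^2$, with $c>0$.
\end{lem}
\begin{proof}
If $\chi=0$, take $\psi''=1$. Otherwise, with $\chi^2n/a$ in place of $\psi''$, the quadratic form equals $n(\chi^2\xi_1^2-\chi(1+\beta)\xi_1\xi_2+\xi_2^2)$, where $\beta=\chi^2m/a\in[0,1)$. It is therefore uniformly positive definite. Now approximate $\chi^2n/a$ uniformly by a polynomial.
\end{proof}

Testing \eqref{P} with $(\psi'(\ph),\s)$ and using Gronwall's lemma, we get for every weak solution
\begin{equation}\label{energy}
\|u\|_{L^2(0,T;V)\cap H^1(0,T;V^*)}\le C_T(1+\|\s_0\|),
\end{equation}
where $C_T$ stays bounded for bounded $T$.

Let $\X_p(T)=L^p(0,T;W^{1,p}(\Omega))\cap W^{1,p}(0,T;W^{1,p'}(\Omega)^*)$. For $p>d+2$, the traces of this space at a fixed time form $W^{1-2/p,p}(\Omega)$, and its elements are H\"older continuous on $\overline{Q_T}$. In particular, for some $\gamma>0$,
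\begin{equation}\label{small}
\|v\|_{L^\infty(Q_\tau)}\le C\tau^\gamma\|v\|_{\X_p(\tau)}\qquad\text{if }v(0)=0,\ \tau\le1.
\end{equation}

\begin{lem}\label{lem:lin}
Let $\tilde\ph:\overline{Q_T}\to[-1,1]$ be continuous, $p>d+2$, $\FF,\mathbf h\in L^p(Q_T)$ and $v_0\in W^{1-2/p,p}(\Omega)$. Then the problem $\dt v=\div(\D(\tilde\ph)\nabla v+\FF)+\mathbf h$, $v(0)=v_0$, has a solution $v\in\X_p(T)$, which depends boundedly on $(\FF,\mathbf h,v_0)$. It is the only solution in $\X_2(T)$.
\end{lem}
\begin{proof}
The statement is known for the conormal problem for systems with continuous, uniformly positive definite leading coefficients and bounded lower order coefficients \cite{DZ}; the initial datum is removed by subtracting an extension. Let $k(x,t)$ be smooth and uniformly close to $\psi''(\tilde\ph)$, and let $\mathbb K=\operatorname{diag}(k^{1/2},1)$. By Lemma \ref{lem:psi}, $\mathbb Kv$ solves such a system, with leading matrix $\mathbb K\D(\tilde\ph)\mathbb K^{-1}$.
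\end{proof}

Boundary points can be treated as interior points. Near $x_0\in\Gamma$, write $\Gamma$ as a graph $x_d=h(x')$ over its tangent plane. Flatten it by the volume-preserving map $x\mapsto(x',x_d-h(x'))$, and extend all functions evenly. A no-flux equation or inequality then becomes an interior one of the same form. The leading coefficients acquire a symmetric positive definite factor $\mathbb G(x)$ acting on the space variables, and $\mathbb G(x)\to I$ as $x\to x_0$. We call these \emph{local coordinates}. At interior points, $\mathbb G=I$.

We also use the scalar theory of De Giorgi, Nash and Moser \cite{LSU}. It implies that a bounded solution of $\dt z=\div(c\nabla z)$ on $\R^d\times(-\infty,0)$ is constant if $c$ is measurable and lies between two positive constants. We further need the Poincar\'e inequality for solutions of $\dt z=\div\FF+g$ on a parabolic cylinder $\Q$ of radius $\rho$:
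\begin{equation}\label{poincare}
\iint_{\Q}|z-(z)_{\Q}|^2\le C\rho^2\iint_{\Q}\big(|\nabla z|^2+|\FF|^2+\rho^2|g|^2\big).
\end{equation}
Finally, for $\nu>0$ and $x\in\overline\Omega$ let $\Q^\nu_\rho=\Q^\nu_\rho(x,t)=(\Omega\cap B_\rho(x))\times(t-\rho^2/\nu,t)$.

\begin{lem}\label{lem:decay}
Let $L\ge1$. There are $\alpha_0\in(0,1]$ and $C_0\ge1$, depending only on $d$ and $L$, and $\rho_0=\rho_0(\Omega)\le1$, with the following property. If $\dt z=\div(c\nabla z+f)+g$ in $\Omega\times(-\infty,T)$, with $\nu\le c\le2L\nu$, then for $\rho\le\rho_0$ and $\theta\le1$,
\[
\iint_{\Q^\nu_{\theta\rho}}|\nabla z|^2\le C_0\theta^{d+2\alpha_0}\iint_{\Q^\nu_\rho}|\nabla z|^2+\frac{C_0}{\nu^2}\iint_{\Q^\nu_\rho}\big(|f|^2+\rho^2|g|^2\big).
\]
\end{lem}
\begin{proof}
Rescale time so that $\nu=1$, and pass to local coordinates. For small $\rho_0$ their bi-Lipschitz constant is at most $2$. Let $z^0$ solve the homogeneous equation in an interior cylinder of radius $\rho/2$, with the parabolic boundary values of $z$. The energy estimate bounds $\iint|\nabla(z-z^0)|^2$ by the last term. For $z^0$ the assertion follows from Caccioppoli's inequality, the De Giorgi--Nash oscillation estimate and \eqref{poincare}.
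\end{proof}

\section{Strong well-posedness}\label{sec:strong}
Let $a_*=\min(a-\chi^2m)$, $n_*=\min n$ and $m^*=\max m$. Let $L$ be such that $a-\chi^2m\le La_*$ and $n\le Ln_*$. If $\chi>0$, we denote by $q_-(s)<0<q_+(s)$, for $|s|<1$, the roots of
\begin{equation}\label{quad}
\chi mq^2+(a-n)q-\chi n=0.
\end{equation}
Thus $(q_\pm,1)$ are the left eigenvectors of $\D$. We need \emph{one} of the following two conditions.
\begin{enumerate}[label=$(\mathrm{C\arabic*})$,ref=$\mathrm{C\arabic*}$]
\item\label{C1} $\chi^2m^*\le\eps_*\sqrt{a_*n_*}$, where $\eps_*=\eps_*(d,L)\in(0,1]$ is fixed in the proof of Theorem \ref{thm:strong}.
\item\label{C2} $\chi>0$, $m\in C^2([-1,1])$, and for some $s_0\in(-1,1)$ both $|q_+|$ and $|q_-|$ are non-increasing on $(-1,s_0]$ and non-decreasing on $[s_0,1)$.
\end{enumerate}

\begin{thm}\label{thm:strong}
Assume \eqref{A1}--\eqref{A4}, and either \eqref{C1} or \eqref{C2}. Let $p>d+2$ and $u_0\in W^{1-2/p,p}(\Omega)$, with $|\ph_0|\le1$. Then $(\mathrm P)$ has a global weak solution $u$, with $u\in\X_p(T)$ for every $T>0$. Unless $\ph_0\equiv1$ or $\ph_0\equiv-1$,
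\[
\max_{\overline\Omega\times[\tau,T]}|\ph|<1\qquad\text{for all }0<\tau<T.
\]
Under \eqref{C1}, moreover, every weak solution with any initial datum satisfies $u(\tau+\cdot)\in\X_p(T-\tau)$ for all $\tau>0$ and $p>d+2$.
\end{thm}

Every $u_0\in W^{1,q}(\Omega)$ with $q>d$ has the required regularity for a suitable $p$. So does every $u_0\in W$ if $d\le3$. The next result yields the regularity class of \cite[Thm.~3.2]{FLS}. Its condition on the kernel holds if $J\in W^{2,1}_{\rm loc}(\R^d)$, and also for the admissible kernels used in \cite{FLS}, which include the Newtonian and Bessel kernels \cite[Lem.~2]{BRB}.

\begin{thm}\label{thm:superstrong}
In the setting of Theorem \ref{thm:strong}, suppose that $\|J\star v\|_W\le C\|v\|$ for all $v\in H$. Then, for $0<\tau<T$,
\begin{equation}\label{reg}
\ph,\s\in W^{1,\infty}(\tau,T;H)\cap H^1(\tau,T;V)\cap L^\infty(\tau,T;W).
\end{equation}
If in addition $u_0\in W$ satisfies the boundary conditions in \eqref{P}, then \eqref{reg} holds with $\tau=0$.
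\end{thm}

\begin{thm}\label{thm:cts}
Let $\bar u$ be a solution given by Theorem \ref{thm:strong}, and let $u$ be any weak solution on $(0,T)$. Then
\[
\|u-\bar u\|_{C([0,T];H)\cap L^2(0,T;V)}\le K\|u(0)-\bar u(0)\|,
\]
where $K$ does not depend on $u$. In particular, $\bar u$ is the only weak solution with its initial datum.
\end{thm}

\begin{cor}\label{cor:cases}
Under \eqref{A1}--\eqref{A4}, one of \eqref{C1} and \eqref{C2} holds in each of the following cases.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $0\le\chi\le\chi_0$, where $\chi_0>0$ depends only on $d,a,m,n$.
\item $n=N\tilde n$ with $N\ge N_0$, where $N_0$ depends only on $d,a,m,\tilde n,\chi$.
\item $m\in C^2([-1,1])$, $n/m$ is non-increasing on $(-1,s_0]$ and non-decreasing on $[s_0,1)$ for some $s_0$, and
\[
\Big(\frac{a-n}{m}\Big)'\Big(\frac an\Big)'\le0\quad\text{in }(-1,1).
\]
\end{enumerate}
In particular, Theorems \ref{thm:strong}--\ref{thm:cts} apply to \eqref{proto} for all $n_0>0$ and all $0\le\chi<\sqrt{2A}$.
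\end{cor}

\begin{rem}
For \eqref{proto} and $\chi>\sqrt{2A}$, the matrix $\D(0)$ has a negative eigenvalue, so the system is not parabolic. We do not treat the borderline value. Case (iii) also covers the three-dimensional hypotheses of \cite[Thm.~3.2]{FLS}, namely constant $a$ and $n$, for every $\chi$ allowed by \eqref{A2}, provided that $m$ is $C^2$ and first increases and then decreases. Our initial data are continuous. The estimates up to $t=0$ for data in $V$ in \cite[Thm.~3.1]{FLS} are therefore not contained in our results.
\end{rem}

\subsection{Existence of strong solutions}
We begin with three lemmas. The first reduces global existence to a continuity estimate.

\begin{lem}\label{lem:local}
Assume \eqref{A1}--\eqref{A4}, and let $u_0$ be as in Theorem \ref{thm:strong}. There are $T_*\in(0,\infty]$ and a weak solution $u$, lying in $\X_p(T)$ for all $T<T_*$, such that:
\begin{enumerate}[label=$(\mathrm{\roman*})$]
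\item if $T_*<\infty$, then $u$ is not uniformly continuous on $\overline\Omega\times[0,T_*)$;
\item $|\ph|<1$ on $\overline\Omega\times(0,T_*)$, unless $\ph_0\equiv1$ or $\ph_0\equiv-1$, in which case $T_*=\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $a,m,n,P,PF'$ as constants beyond $\pm1$. For $v=(v_1,v_2)\in\X_p(\tau)$ with $v(0)=u_0$, solve by Lemma \ref{lem:lin}
\[
\dt u-\div(\D(\ph_0)\nabla u)=\div\big((\D(v_1)-\D(\ph_0))\nabla v+\ff[v]\big)+\bg[v],\qquad u(0)=u_0.
\]
Let $v$ range over the unit ball around the solution with zero right-hand side. By \eqref{small}, both the $L^p(Q_\tau)$-norm of the data on the right and their Lipschitz constant with respect to $v$ tend to $0$ with $\tau$. Hence $v\mapsto u$ is a contraction for small $\tau$, and we continue its fixed point to a maximal interval $[0,T_*)$. Since $m$ and $S$ vanish where $|\ph|\ge1$, testing the first equation with $(\ph-1)^+$ and $(\ph+1)^-$ gives $|\ph|\le1$.

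If $T_*<\infty$ and $u$ is uniformly continuous, then $u$ extends continuously to $\overline{Q_{T_*}}$, and $\ff[u],\bg[u]$ are bounded. Lemma \ref{lem:lin} gives $u\in\X_p(T_*)$, so we can restart from $u(T_*)$. This proves (i).

The function $z=1\pm\ph\ge0$ satisfies $m(\ph)\le Cz$. By \eqref{lower}, for $T<T_*$ it solves $\dt z=\div(a\nabla z+z\mathbf c)+cz$ with $\mathbf c\in L^p(Q_T)$ and $c\in L^\infty(Q_T)$. As $p>d+2$, the Harnack inequality \cite{AS} applies in local coordinates. So if $z$ vanishes at a point of $\overline\Omega\times(0,T_*)$, then it vanishes at all earlier times, and $\ph_0\equiv\mp1$. For such data we take $\ph$ constant and let $\s$ solve a heat equation.
\end{proof}

The second lemma is a relative entropy estimate, a standard tool for cross-diffusion systems (see, e.g., \cite{HB}).

\begin{lem}\label{lem:rel}
Let $\bar u\in\X_p(T)$, $p>d+2$, be a weak solution. Let $u$ be a weak solution of \eqref{P} with an additional source $\mathbf h\in L^\infty(0,T;H)$. Put $\hat u=(\hat\ph,\hat\s)=u-\bar u$ and
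\[
\E=\iO\Big(\psi(\ph)-\psi(\bar\ph)-\psi'(\bar\ph)\hat\ph+\tfrac12\hat\s^2\Big).
\]
Then $\E$ is comparable to $\|\hat u\|^2$, and
\begin{equation}\label{rel}
\E'+c\|\hat u\|_V^2\le\omega\E+C\|\mathbf h\|\E^{1/2},\qquad\omega=C(1+\|\nabla\bar u\|_p^p)\in L^1(0,T).
\end{equation}
The constants do not depend on $u$.
\end{lem}
\begin{proof}
Let $e=\psi'(\ph)-\psi'(\bar\ph)$ and $R=e-\psi''(\bar\ph)\hat\ph$. The chain rule gives
\[
\E'=\langle\dt\hat u,(e,\hat\s)\rangle+\langle\dt\bar\ph,R\rangle.
\]
We have $\nabla e=\psi''(\ph)\nabla\hat\ph+O(|\hat\ph||\nabla\bar\ph|)$, $|R|\le C\hat\ph^2$ and $|\nabla R|\le C|\hat\ph||\nabla\hat\ph|+C\hat\ph^2|\nabla\bar\ph|$. The fluxes of $u$ and $\bar u$ differ by
\[
\D(\ph)\nabla\hat u+O\big(|\hat\ph|(1+|\nabla\bar u|)+|\nabla J\star\hat\ph|\big).
\]
Since $\bar\s$ is bounded, $|\bg[u]-\bg[\bar u]|\le C(|\hat u|+|J\star\hat\ph|)$. By Lemma \ref{lem:psi} and Young's inequality,
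\[
\E'+c\|\hat u\|_V^2\le C\iO(1+|\nabla\bar u|^2)|\hat u|^2+C\|\mathbf h\|\|\hat u\|.
\]
Finally, $\iO|\nabla\bar u|^2|\hat u|^2\le C\|\nabla\bar u\|_p^2\|\hat u\|^{2-2d/p}\|\hat u\|_V^{2d/p}$. We conclude by Young's inequality, since $2p/(p-d)<p$.
\end{proof}

The third lemma is the key to the case \eqref{C2}. Under that condition we define
\[
G_\pm(s)=\int_{s_0}^sq_\pm,\qquad r_\pm=\s+G_\pm(\ph),\qquad\kappa_\pm=n-\chi mq_\pm.
\]
With $\varrho=\sqrt{(a-n)^2+4\chi^2mn}$, we have $\kappa_\pm=\frac12(a+n\mp\varrho)$. These are the eigenvalues of $\D$, and by \eqref{A2} they lie between two positive constants. From \eqref{quad} and $\kappa_\mp=a+\chi mq_\pm$ we get
\begin{equation}\label{fluxes}
q_\pm j_1+j_2=\kappa_\pm\nabla r_\pm-mq_\pm\bb,\qquad j_1=\kappa_\mp\nabla\ph-m(\chi\nabla r_\pm+\bb).
\end{equation}

\begin{lem}\label{lem:key}
Assume \eqref{A1}--\eqref{A4} and \eqref{C2}. There are structural constants $k_0\ge1$ and $c,C>0$ with the following property. Let $u$ be a continuous weak solution with $|\ph|<1$ on $\overline\Omega\times[t_0,t_1]$. Let $\iota\in\{1,-1\}$, and let $\Theta\in C^2(\R)$ satisfy $\Theta''\ge k_0\Theta'\ge0$. Write $\Theta_\pm,\Theta'_\pm,\Theta''_\pm$ for the values of $\Theta,\Theta',\Theta''$ at $\iota r_\pm$. Then
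\begin{equation}\label{key}
\dt\sum_\pm\Theta_\pm+c\sum_\pm\Theta_\pm''|\nabla r_\pm|^2\le\div\FF+C\sum_\pm\big(\Theta_\pm''+(1+|\s|)\Theta_\pm'\big),
\end{equation}
where $|\FF|\le C\sum_\pm\Theta_\pm'(|\nabla r_\pm|+1)$.
\end{lem}
\begin{proof}
We first show that, uniformly in $(-1,1)$,
\begin{equation}\label{qbounds}
m|q_\pm|\le C,\qquad m^2|q_\pm'|\le C,\qquad|q_+'+q_-'|\le C(q_+-q_-)^2.
\end{equation}
We have $\chi m(q_+-q_-)=\varrho$ and $m\le C\varrho^2$. In particular $m|q_\pm|\le\varrho/\chi$, which is the first bound. Differentiating \eqref{quad} gives
\[
\pm\varrho q_\pm'=-\chi m'q_\pm^2-(a-n)'q_\pm+\chi n'.
\]
Hence $m^2|q_\pm'|\le C(\varrho^2+m^2)/\varrho\le C$.

Since $q_++q_-=(n-a)/(\chi m)$, the third bound follows once $|n-a||m'|\le C\varrho^2$ near the endpoints. Consider $s=1$; the other endpoint is alike. If $a(1)\ne n(1)$, then $\varrho$ is bounded below near $1$. If $a(1)=n(1)$ and $m'(1)\ne0$, then $|n-a|\le C(1-s)\le Cm\le C\varrho^2$. If $m'(1)=0$, the extension of $m$ by zero is non-negative and $C^{1,1}$ near $1$. Taylor's formula then gives $|m'|\le C\sqrt m\le C\varrho$, while $|n-a|\le\varrho$. This proves \eqref{qbounds}.

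By the chain rule,
\begin{align*}
\dt\Theta_\pm={}&\div\big(\iota\Theta_\pm'(q_\pm j_1+j_2)\big)-\Theta_\pm''\nabla r_\pm\cdot(q_\pm j_1+j_2)\\
&+\iota\Theta_\pm'(q_\pm-1)S-\iota\Theta_\pm'q_\pm'\nabla\ph\cdot j_1.
\end{align*}
We estimate the first three terms by \eqref{lower}, \eqref{fluxes} and \eqref{qbounds}. The first flux has the bound stated for $\FF$. The second term is at most $-2c\,\Theta''_\pm|\nabla r_\pm|^2+C\Theta_\pm''$, and the third is at most $C(1+|\s|)\Theta_\pm'$. As $\Theta'\le\Theta''/k_0$, it suffices to prove that
\begin{equation}\label{claim}
\mathcal I:=-\sum_\pm\iota\Theta_\pm'q_\pm'\nabla\ph\cdot j_1\le C_1\sum_\pm\Theta_\pm'(|\nabla r_\pm|^2+1)
\end{equation}
for all large $k_0$, with $C_1$ independent of $k_0$.

At a given point, label the two signs $i$ and $o$ so that $\iota r_i\ge\iota r_o$. The difference $r_+-r_-=\int_{s_0}^\ph(q_+-q_-)$ has the sign of $\ph-s_0$. By \eqref{C2}, $(\ph-s_0)q_+'\ge0\ge(\ph-s_0)q_-'$. Therefore
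\[
\iota q_i'\ge0.
\]
Also, $\Theta'(x)e^{-k_0x}$ is non-decreasing, so that
\begin{equation}\label{order}
\Theta_o'\le e^{-k_0|r_+-r_-|}\,\Theta_i'\le\Theta_i'.
\end{equation}
The second identity in \eqref{fluxes}, Young's inequality and $m^2|q_\pm'|\le C$ give
\[
\mathcal I\le\big(C\Theta_o'|q_o'|-c'\Theta_i'|q_i'|\big)|\nabla\ph|^2+C\sum_\pm\Theta_\pm'(|\nabla r_\pm|^2+1)
\]
with $c'>0$. Since $(q_+-q_-)\nabla\ph=\nabla r_+-\nabla r_-$, the last bound in \eqref{qbounds} yields
\begin{equation}\label{split}
|q_o'||\nabla\ph|^2\le|q_i'||\nabla\ph|^2+C\big(|\nabla r_+|^2+|\nabla r_-|^2\big).
\end{equation}
By \eqref{order}, $\Theta_o'$ times the last term is bounded by the right-hand side of \eqref{claim}.

Fix a compact interval $I\subset(-1,1)$ with $s_0$ in its interior. If $\ph\in I$, then $|q_o'|\le C(q_+-q_-)^2$, so \eqref{split} holds without the first term on its right. If $\ph\notin I$, then $|r_+-r_-|$ is bounded below by a positive constant. For large $k_0$, \eqref{order} then gives $C\Theta_o'\le c'\Theta_i'$, which absorbs that term. This proves \eqref{claim}.
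\end{proof}

\subsubsection{Proof of Theorem \ref{thm:strong} under \eqref{C1}}
We show that every weak solution on $(0,T)$ is H\"older continuous on $\overline\Omega\times[\tau,T]$ for each $\tau>0$. This suffices. Indeed, if $T_*<\infty$ in Lemma \ref{lem:local}, then by \eqref{energy} the maximal solution is a weak solution on $(0,T_*)$, and its H\"older continuity contradicts Lemma \ref{lem:local}(i). Strict separation follows from Lemma \ref{lem:local}(ii). The last assertion of the theorem follows from Lemma \ref{lem:lin}, applied to $u$ times a cut-off function in time.

Let $z=\s-\chi\ph$ if $n_*\ge a_*$, and $z=\s$ otherwise. In both cases
\begin{equation}\label{pair}
\begin{aligned}
\dt\ph&=\div(c_1\nabla\ph-\chi m\nabla z+f_1)+g_1,\\
\dt z&=\div(c_2\nabla z-\chi c_3\nabla\ph+f_2)+g_2,
\end{aligned}
\end{equation}
with $|f_i|\le C$ and $|g_i|\le C(1+|u|)$. The triple $(c_1,c_2,c_3)$ equals $(a-\chi^2m,\,n+\chi^2m,\,a-\chi^2m)$ in the first case and $(a,n,n)$ in the second. Since $\chi^2m^*\le\max\{a_*,n_*\}$,
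\[
a_*\le c_1\le2La_*,\qquad n_*\le c_2\le2Ln_*,\qquad0<c_3\le L\min\{a_*,n_*\}.
\]
Let $2\le\beta\le d+\alpha_0$, and suppose that for every $\tau>0$,
\begin{equation}\label{ind}
\iint_{\Q^1_\rho(x,t)\cap\{t'>\tau\}}|u|^2\le C_\tau\rho^{\beta-2}\qquad(x\in\overline\Omega,\ t\le T,\ \rho\le\rho_0),
\end{equation}
where $t'$ is the time variable of integration. This is true for $\beta=2$. Let $\zeta(t)$ be smooth and vanish for $t\le\tau$. Then $(\zeta\ph,\zeta z)$ solves \eqref{pair} on $\Omega\times(-\infty,T)$, with the same coefficients and with new terms $f_i,g_i$. These satisfy $|f_i|\le C$ and $\rho^2\iint_{\Q^1_\rho}|g_i|^2\le C\rho^\beta$.

For $\delta>0$ define the finite quantity
\[
N_\nu(\FF)^2=\sup\Big\{\rho^{-\beta}\iint_{\Q_\rho^\nu(x,t)}|\FF|^2:\ x\in\overline\Omega,\ t\le T,\ \delta\le\rho\le\rho_0\Big\}.
\]
Covering a long cylinder by short ones, we find that
\begin{equation}\label{cover}
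N_{\nu'}\le N_\nu\le(2\nu'/\nu)^{1/2}N_{\nu'}\qquad\text{for }\nu\le\nu'.
\end{equation}
Fix $\theta$ with $C_0\theta^{\alpha_0}=\frac12$, so that $C_0\theta^{d+2\alpha_0-\beta}\le\frac12$. For radii $\rho\le\theta\rho_0$ we apply Lemma \ref{lem:decay} with $\rho/\theta$ in place of $\rho$. For larger radii we use \eqref{energy}. Taking suprema and absorbing, we obtain
\begin{align*}
N_{a_*}(\zeta\nabla\ph)&\le C_2\frac{\chi m^*}{a_*}N_{a_*}(\zeta\nabla z)+C,\\
N_{n_*}(\zeta\nabla z)&\le C_2\frac{\chi L\min\{a_*,n_*\}}{n_*}N_{n_*}(\zeta\nabla\ph)+C.
\end{align*}
Here $C_2\ge1$ depends only on $d$ and $L$, and $C$ is independent of $\delta$. When we combine these inequalities by means of \eqref{cover}, only one of the two changes of $\nu$ costs a factor. Thus
\[
N_{a_*}(\zeta\nabla\ph)\le\sqrt2\,C_2^2L\,\frac{\chi^2m^*}{\sqrt{a_*n_*}}\,N_{a_*}(\zeta\nabla\ph)+C.
\]
We set $\eps_*=(4C_2^2L)^{-1}$, absorb the first term on the right, and let $\delta\to0$. This gives $\iint_{\Q^1_\rho}|\zeta\nabla u|^2\le C\rho^\beta$. By \eqref{poincare}, in local coordinates,
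\[
\iint_{\Q}|\zeta u-(\zeta u)_{\Q}|^2\le C\rho^{\beta+2}
\]
for all small cylinders $\Q$ of radius $\rho$.

If $\beta\le d$, summing the differences of the means over dyadic radii gives $\iint_{\Q}|\zeta u|^2\le C\rho^{\beta+1}$. So \eqref{ind} holds with $\min\{\beta+3,d+\alpha_0\}$ in place of $\beta$. After finitely many steps we reach $\beta=d+\alpha_0$, and Campanato's criterion shows that $\zeta u$ is H\"older continuous.\qed

\subsubsection{Proof of Theorem \ref{thm:strong} under \eqref{C2}}
Let $u$ be given by Lemma \ref{lem:local}, and suppose that $T_*<\infty$. Then $|\ph|<1$ for positive times, so Lemma \ref{lem:key} applies on compact subintervals of $(0,T_*)$. We shall contradict Lemma \ref{lem:local}(i).

\medskip\noindent\emph{Step 1: the Riemann invariants are bounded.}
Let $t_0=T_*/2$ and $M(t)=\max_\pm\|r_\pm(t)\|_\infty$. Since $\s$ lies between $r_+$ and $r_-$, we have $|\s|\le M$. For $k\ge k_0$ define
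\[
I(t)=C\int_{t_0}^t(1+M),\qquad v_{\iota,\pm}=e^{k(\iota r_\pm-I)/2},\qquad Y_k=\sum_{\iota,\pm}\|v_{\iota,\pm}\|^2,
\]
with $C$ as in \eqref{key}. Integrating \eqref{key} with $\Theta(x)=e^{kx}$ over $\Omega$, we get
\[
Y_k'+c\sum_{\iota,\pm}\|\nabla v_{\iota,\pm}\|^2\le Ck^2Y_k.
\]
In particular, $Y_{k_0}$ is bounded on $[t_0,T_*)$.

We now use the iteration of Alikakos \cite{Al}. The inequality $\|v\|^2\le\delta\|\nabla v\|^2+C\delta^{-d/2}\|v\|_1^2$, with $\delta$ a small multiple of $k^{-2}$, gives $Y_k'+Y_k\le Ck^{d+2}Y_{k/2}^2$ for $k\ge2k_0$. Hence
\[
\sup Y_k\le\max\big\{4|\Omega|e^{kM(t_0)},\ Ck^{d+2}\sup Y_{k/2}^2\big\}.
\]
Taking $k$-th roots and iterating along $k=2^ik_0$ shows that $Y_k^{1/k}$ is bounded, uniformly in $i$ and $t$. Letting $i\to\infty$ gives $M\le C+I$. By Gronwall's lemma, $r_\pm$ and $\s$ are bounded on $\Omega\times[t_0,T_*)$.

Consequently $\ff[u]$ and $\bg[u]$ are bounded. Moreover, $\ph$ takes its values in a compact subset of $[-1,1]$ on which $G_\pm$, extended by monotonicity, are finite and continuous.

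\medskip\noindent\emph{Step 2: local inequalities.}
Fix $x_0\in\overline\Omega$, put $z_0=(x_0,T_*)$, and use local coordinates. For $z=(x,t)$ with $t\le T_*$, let $\Q_\rho(z)=B_\rho(x)\times(t-\rho^2,t)$ and
\[
E(z,\rho)^2=\big(|u-(u)_{\Q_\rho(z)}|^2\big)_{\Q_\rho(z)}.
\]
Let $(\bar\ph,\bar\s)=(u)_{\Q_\rho(z)}$, and test \eqref{P} with $(\psi'(\ph)-\psi'(\bar\ph),\s-\bar\s)$ times the square of a cut-off function. Lemma \ref{lem:psi} gives
\begin{equation}\label{cacc}
\iint_{\Q_{\rho/2}(z)}|\nabla u|^2\le C\rho^d\big(E(z,\rho)^2+\rho^2\big).
\end{equation}

Next, let
\[
\bar r=\lim_{\rho\to0}\,\sup_{\Q_\rho(z_0)}\max\{r_+,r_-\},\qquad Z_\pm=e^{k_0(r_\pm-\bar r)},\qquad Z=\max\{Z_+,Z_-\}.
\]
For $l>0$, the function $\Theta(x)=((e^{k_0(x-\bar r)}-l)^+)^2$ satisfies $\Theta''\ge k_0\Theta'\ge0$, and so do its mollifications. With $\iota=1$ and $v_\pm=(Z_\pm-l)^+$, inequality \eqref{key} and Step 1 therefore give
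\begin{equation}\label{DG}
\dt(v_+^2+v_-^2)+c\sum_\pm|\nabla v_\pm|^2\le\div\FF+C\mathbf 1_{\{Z\ge l\}},\qquad|\FF|\le C\sum_\pm v_\pm(|\nabla v_\pm|+1),
\end{equation}
with constants independent of $l$. The function $v=(Z-l)^+=\max\{v_+,v_-\}$ satisfies $v^2\le v_+^2+v_-^2\le2v^2$. Thus, for cut-off functions $\zeta$ vanishing on the parabolic boundary of a cylinder,
\[
\sup_t\int v^2\zeta^2+\iint|\nabla v|^2\zeta^2\le C\iint v^2\big(|\nabla\zeta|^2+|\dt\zeta^2|\big)+C\iint\mathbf 1_{\{Z\ge l\}}\zeta^2.
\]
These are the inequalities used in De Giorgi's local boundedness estimate \cite[Ch.~II]{LSU}. As $\sup_{\Q_{\rho/2}(z_0)}Z\ge1$, that estimate gives, for $0<l<1$ and small $\rho$,
\begin{equation}\label{sup}
1-l\le\sup_{\Q_{\rho/2}(z_0)}(Z-l)^+\le C\big(((Z-l)^+)^2\big)_{\Q_\rho(z_0)}^{1/2}+C\rho.
\end{equation}

\medskip\noindent\emph{Step 3: $E(z_0,\rho)\to0$ as $\rho\to0$.}
Let $\rho_j\to0$ and $u_j(y,s)=u(x_0+\rho_jy,T_*+\rho_j^2s)$, and write $\Q_R=\Q_R(0,0)$. By Step 1, \eqref{cacc} and the Aubin--Lions lemma, a subsequence converges almost everywhere and in $L^2(\Q_R)$ for each $R$, and its gradients converge weakly. The limit $U=(\Phi,\Sigma)$ is a bounded weak solution of
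\[
\partial_sU=\div(\D(\Phi)\nabla U)\qquad\text{in }\R^d\times(-\infty,0).
\]
It suffices to show that $U$ is constant.

Let $\hat Z_\pm$ and $\hat Z$ be the functions $Z_\pm$ and $Z$ evaluated at $U$. By Step 1 they are the limits of the rescaled $Z_\pm$ and $Z$, and $\hat Z\le1$ by the definition of $\bar r$. Apply \eqref{sup} with $\rho=R\rho_j$ and let $j\to\infty$. After division by $1-l$ we find $|\{\hat Z>l\}\cap\Q_R|\ge c|\Q_R|$. Letting $l\uparrow1$ gives
\begin{equation}\label{density}
|\{\hat Z=1\}\cap\Q_R|\ge c|\Q_R|\qquad\text{for every }R>0.
\end{equation}

We now adapt a compactness argument of Caffarelli and Vasseur \cite{CV}. After rescaling, the lower order terms in \eqref{DG} tend to zero, and $v_\pm\le1-l+o(1)$ on each $\Q_R$. Testing \eqref{DG} with the square of a cut-off function therefore gives
\begin{equation}\label{gradv}
\limsup_{j\to\infty}\|\nabla v_\pm\|_{L^2(\Q_R)}\le C_R(1-l)
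\end{equation}
for the rescaled $v_\pm$. So the functions $(\hat Z_\pm-l)^+/(1-l)$ have spatial gradients bounded in $L^2(\Q_R)$. As $l\uparrow1$, they converge boundedly to $\mathbf 1_{\{\hat Z_\pm=1\}}$. An indicator function in $H^1_{\rm loc}(\R^d)$ is constant, and hence
\[
\mathbf 1_{\{\hat Z_\pm=1\}}(y,s)=\vartheta_\pm(s)\in\{0,1\}\quad\text{almost everywhere}.
\]
Let $\vartheta=\vartheta_++\vartheta_-$. Test the rescaled inequality \eqref{DG} with a fixed $0\le\zeta\in C_c^\infty(B_1)$ of integral one, and integrate over $(s_1,s_2)\subset(-R^2,0)$. Use \eqref{gradv} to bound the flux, let $j\to\infty$, divide by $(1-l)^2$, and let $l\uparrow1$. For $s_1<s_2$ outside a null set, we obtain
\[
\vartheta(s_2)-\vartheta(s_1)\le C_R(s_2-s_1)^{1/2}.
\]
Since $\vartheta$ is integer-valued, it is non-increasing. By \eqref{density}, $\vartheta\ge1$ on a subset of positive measure of every interval $(-R^2,0)$. Hence $\vartheta\ge1$ almost everywhere.

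Thus, for almost every $s$, one of the two functions $\Sigma+G_\pm(\Phi)$ is constant in $y$. On such a time slice, $\nabla\Sigma=-q_\pm(\Phi)\nabla\Phi$ almost everywhere in $\{|\Phi|<1\}$, so that
\[
a\nabla\Phi-\chi m\nabla\Sigma=\kappa_\mp(\Phi)\nabla\Phi.
\]
Almost everywhere in $\{|\Phi|=1\}$, both sides vanish. Therefore $\partial_s\Phi=\div(\kappa\nabla\Phi)$, where $\kappa$ is measurable and lies between two positive constants. By the scalar Liouville theorem, $\Phi$ is constant. Then $\Sigma$ is a bounded solution of a heat equation on $\R^d\times(-\infty,0)$, so it is constant too.

\medskip\noindent\emph{Step 4: H\"older continuity near $z_0$.}
We use the blow-up argument of partial regularity theory (cf.\ \cite{GS}). By Lemma \ref{lem:psi}, the constant coefficient systems $\partial_sv=\D(\bar\ph)\Delta v$, $|\bar\ph|\le1$, satisfy uniform interior estimates. So if $v$ solves one of them in $\Q_{1/2}$ and $\iint_{\Q_{1/2}}|v|^2\le|\Q_1|$, then the oscillation of $v$ on $\Q_\theta$ is at most $C_*\theta$ for $\theta\le\frac14$. Fix $\theta\le\frac14$ with $C_*\theta+\theta^{1/2}<\frac12$, and let $e(z,\rho)=E(z,\rho)+\rho^{1/2}$. We claim that there is $\eps_0>0$ such that
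\begin{equation}\label{excess}
\Q_\rho(z)\subset\Q_{\eps_0}(z_0),\quad e(z,\rho)\le\eps_0\qquad\Longrightarrow\qquad e(z,\theta\rho)\le\tfrac12e(z,\rho).
\end{equation}
Otherwise the conclusion fails along a sequence $z_j=(x_j,t_j)\to z_0$ with radii $\rho_j$ and $e_j=e(z_j,\rho_j)\to0$. Let
\[
v_j(y,s)=e_j^{-1}\big(u(x_j+\rho_jy,t_j+\rho_j^2s)-(u)_{\Q_{\rho_j}(z_j)}\big).
\]
Then $(|v_j|^2)_{\Q_1}\le1$, and $\nabla v_j$ is bounded in $L^2(\Q_{1/2})$ by \eqref{cacc}. The lower order terms in the equation for $v_j$ are $O(\rho_j/e_j)=o(1)$, and $\mathbb G\to I$. Along a subsequence, the rescaled $\ph$ converges almost everywhere to a constant $\bar\ph$. By the Aubin--Lions lemma, $v_j$ converges in $L^2(\Q_{1/2})$, along a further subsequence, to a solution of $\partial_sv=\D(\bar\ph)\Delta v$. Hence $\limsup e(z_j,\theta\rho_j)/e_j\le C_*\theta+\theta^{1/2}<\frac12$, a contradiction.

By Step 3, there is $\rho_1<\eps_0/2$ with $e(z_0,\rho_1)<\eps_0$. By continuity in $z$, the hypotheses of \eqref{excess} hold with $\rho=\rho_1$ for all $z=(x,t)$ near $z_0$ with $t\le T_*$. Iterating gives $E(z,\rho)\le C\rho^\gamma$ for these $z$ and all $\rho\le\rho_1$, with some $\gamma>0$. By Campanato's criterion, $u$ is H\"older continuous near $z_0$.

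As $\overline\Omega$ is compact, $u$ is uniformly continuous on $\overline\Omega\times[0,T_*)$. This contradicts Lemma \ref{lem:local}(i), so $T_*=\infty$. Strict separation follows from Lemma \ref{lem:local}(ii) and continuity.\qed

\subsubsection{Proof of Theorem \ref{thm:superstrong}}
For $0<h<1$, apply Lemma \ref{lem:rel} to the solutions $u(\cdot+h)$ and $u$, the latter in the role of $\bar u$. Their difference $\hat u$ satisfies $\|\hat u\|_{L^2(0,T;V^*)}\le Ch$ by \eqref{energy}. Multiply \eqref{rel} by $t^2\exp(-\int_0^t\omega)$, and use
\[
2t\E\le Ct\|\hat u\|_V\|\hat u\|_{V^*}\le\tfrac c2t^2\|\hat u\|_V^2+C\|\hat u\|_{V^*}^2.
\]
This gives $\|t\hat u\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}\le Ch$. Hence $\dt u\in L^\infty(\tau,T;H)\cap L^2(\tau,T;V)$ for $\tau>0$.

Suppose that $u_0\in W$ satisfies the boundary conditions. We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
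\|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_W.
\end{equation}
It shows that $\mathbf h=-\div(\D(\ph_0)\nabla u_0+\ff[u_0])-\bg[u_0]$ belongs to $H$. The time-independent function $u_0$ solves \eqref{P} with the additional source $\mathbf h$, so \eqref{rel} gives $\|u(h)-u_0\|\le Ch$. Now \eqref{rel} for $u(\cdot+h)$ and $u$ yields $\|\hat u\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}\le Ch$. Thus the bounds on $\dt u$ hold with $\tau=0$.

It remains to estimate $u(t)$ in $W$. For almost every $t$ we have $\dt u(t)\in H$ and $\nabla u(t)\in L^4(\Omega)$, because $p>4$. The function $w=\s-\chi\ph$ solves the homogeneous Neumann problem for
\[
\Delta w=n^{-1}\big(\dt\s+S-n'\nabla\ph\cdot\nabla w\big).
\]
Hence $\|w\|_W\le C(1+\|\dt u\|+\|\nabla u\|_4^2)$, and the same bound holds for the $V$-norm of $\mathbf c=m(\chi\nabla w+\bb)$. Let $\Lambda$ be a primitive of $a-\chi^2m$. Then
\[
\Delta\Lambda(\ph)=\dt\ph-S+\div\mathbf c\quad\text{in }\Omega,\qquad\nabla\Lambda(\ph)\cdot\mathbf n=\mathbf c\cdot\mathbf n\quad\text{on }\Gamma.
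\]
Since $\Lambda\in C^2([-1,1])$ and $\Lambda'>0$, elliptic regularity shows that $u(t)\in W$ and
\[
\|u\|_W\le C\big(1+\|\dt u\|+\|\nabla u\|_4^2\big).
\]
For $\delta>0$, choose a smooth $u^\delta$ with $|u-u^\delta|\le\delta$ on $\overline{Q_T}$. Applying \eqref{GN} to $u-u^\delta$ gives $\|\nabla u\|_4^2\le C\delta\|u\|_W+C_\delta$. For small $\delta$ we conclude that $\|u\|_W\le C(1+\|\dt u\|)$.\qed

\subsubsection{Proof of Theorem \ref{thm:cts} and Corollary \ref{cor:cases}}
Theorem \ref{thm:cts} follows from \eqref{rel} with $\mathbf h=0$ and Gronwall's lemma.

In cases (i) and (ii) of the corollary, one value of $L$ serves for all small $\chi$, or for all $N$, respectively. In both cases $\chi^2m^*/\sqrt{a_*n_*}$ tends to zero, so \eqref{C1} holds.

In case (iii) we may assume $\chi>0$. Put $y_1=n/m$, $y_2=(a-n)/m$ and $y_3=a/n$, so that $y_2=y_1(y_3-1)$. Equation \eqref{quad} becomes $\chi q^2+y_2q-\chi y_1=0$, and $2\chi q_\pm+y_2=\pm\varrho/m$. Differentiation gives
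\[
\frac{\varrho}{m}\,|q_\pm|'=\chi y_1'-y_2'q_\pm=\frac{\chi q_\pm^2}{y_1}\,y_1'-y_1y_3'q_\pm.
\]
Since $y_2'y_3'\le0$, one of the numbers $y_2'q_\pm$ and $y_1y_3'q_\pm$ is non-negative and the other is non-positive. Hence $|q_\pm|'\ge0$ where $y_1'\ge0$, and $|q_\pm|'\le0$ where $y_1'\le0$. This is \eqref{C2}.

For \eqref{proto} we have $a=2A$, so $a/n$ is constant, and $n/m=n_0/(1-s^2)$ has the required monotonicity with $s_0=0$. Condition \eqref{A2} reads $\chi^2<2A$.\qed

\section{Application to the inverse identification problem}\label{sec:appl}
The recovery of $\ph_0$ from a measurement $\ph_\Omega$ of $\ph(T)$ was studied in \cite{FLS} for $d=2$ and $\chi=0$. Our results extend the existence and convergence statements of \cite[Thm.~4.4]{FLS} to $d=3$ and to chemotaxis, with a penalty in $W$. We do not pursue optimality conditions.

Let $d\le3$ and $\s_0\in W$, and assume \eqref{A1}--\eqref{A4} and either \eqref{C1} or \eqref{C2}. Let $\mathcal U=\{v\in W:|v|\le1\}$. This set is closed and convex, as Theorem \ref{thm:strong} needs no compatibility condition on $\Gamma$. For $v\in\mathcal U$ let $\mathcal S(v)=\ph(T)$, where $u$ is the solution with datum $(v,\s_0)$. Define
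\[
f_\alpha(v;\ph_\Omega)=\tfrac12\|\mathcal S(v)-\ph_\Omega\|^2+\tfrac\alpha2\|v\|_W^2.
\]

\begin{thm}
For all $\alpha>0$ and $\ph_\Omega\in H$, the functional $f_\alpha(\cdot\,;\ph_\Omega)$ has a minimiser in $\mathcal U$. Suppose moreover that $\ph_\Omega\in\mathcal S(\mathcal U)$ and $\|\ph_\Omega^k-\ph_\Omega\|\le\delta_k$, where $\alpha_k\to0$ and $\delta_k^2/\alpha_k$ is bounded. Then every sequence of minimisers $v_k$ of $f_{\alpha_k}(\cdot\,;\ph_\Omega^k)$ has a subsequence converging weakly in $W$ to some $v\in\mathcal U$ with $\mathcal S(v)=\ph_\Omega$.
\end{thm}
\begin{proof}
If a sequence in $\mathcal U$ converges weakly in $W$ to $v$, then it converges strongly in $H$. By Theorem \ref{thm:cts}, with $\bar u$ the solution starting from $(v,\s_0)$, its image under $\mathcal S$ converges to $\mathcal S(v)$ in $H$. The direct method now gives a minimiser.

For the second assertion we argue as in \cite{FLS}. If $\mathcal S(v_*)=\ph_\Omega$, then minimality gives
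\[
\|\mathcal S(v_k)-\ph_\Omega^k\|^2+\alpha_k\|v_k\|_W^2\le\delta_k^2+\alpha_k\|v_*\|_W^2.
\]
So $(v_k)$ is bounded in $W$, and $\mathcal S(v_k)\to\ph_\Omega$ in $H$. Every weak limit point $v$ therefore satisfies $\mathcal S(v)=\ph_\Omega$.
\end{proof}

\end{document}
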